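# Subinvariant functions, honesty and long-time behaviour of piecewise deterministic growth processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackey and Tyran-Kamińska proved that the minimal semigroup of a perturbation $A+B$ is stochastic if $BR(\lambda,A)$ has a strictly positive integrable subinvariant function. We replace integrability by a sharp growth condition, and extend the criterion to a necessary and sufficient one. We also remove partial integrality from their asymptotic theorem. For one-dimensional growth processes with an arbitrary jump operator, we show that sweeping, convergence and rotation are the only possible behaviours, and we give an explicit test separating the last two.

## 1. Setting and known results

Let $L^1=L^1(E,m)$ with $m$ σ-finite. Relations between measurable functions hold almost everywhere. Positive operators and their adjoints are extended to nonnegative measurable functions by monotone limits.

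Let $A$ generate a positive contraction semigroup $S(t)$ on $L^1$. Let $B:D(A)\to L^1$ be positive, with $\int(A+B)u=0$ for $0\le u\in D(A)$. In [MT], $Bu=P(\varphi u)$, where $P$ is a stochastic operator and $\varphi\ge0$ is the jump rate. Put
$$R_\lambda=R(\lambda,A),\qquad K_\lambda=BR_\lambda\quad(\lambda>0),$$
and let $R_0,K_0$ be their increasing limits as $\lambda\downarrow0$.

By the Kato–Voigt theorem (see [T, §3]), an extension $C$ of $A+B$ generates a minimal positive contraction semigroup $T(t)\ge S(t)$. For $u\in L^1_+$,
$$R(\lambda,C)u=\sum_{n\ge0}R_\lambda K_\lambda^nu,\qquad \|K_\lambda u\|+\lambda\|R_\lambda u\|=\|u\|.\tag{1}$$
Hence
$$\|u\|-\lambda\|R(\lambda,C)u\|=\lim_n\|K_\lambda^nu\|=\int hu,\qquad h:=\lim_nK_\lambda^{*n}1.\tag{2}$$
Here $0\le h\le1$ and $K_\lambda^*h=h$. The semigroup $T$ is stochastic ("honest") exactly when $h=0$.

**Honesty.** The main theorem of [MT], Theorem 3, states:

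> If $K_\lambda v\le v$ for some $\lambda>0$ and some strictly positive $v\in L^1$, then $T$ is stochastic.

Tyran-Kamińska [T] then showed that $T$ is stochastic if and only if $K_\lambda$ is mean ergodic, and that mean ergodicity of $K_0$ suffices. The theory was extended to individual trajectories and abstract state spaces in [MV, ALM, W]. Biedrzycka and Tyran-Kamińska [BT] studied subinvariant functions of $K_0$ and pointed out that integrability cannot simply be dropped. For Markov chains there are also Lyapunov criteria and their converses; see [S].

**Asymptotics.** A positive operator is *partially integral* if it dominates a nonzero positive kernel operator. Pichór and Rudnicki [PR1] proved that a stochastic semigroup with a unique, strictly positive invariant density is asymptotically stable if some $T(t)$ is partially integral. This hypothesis underlies the stability results in [MT, Theorem 6] and [BT], and the general theorems in [PR2, GG].

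Periodic limits are known for equal mitosis with exponential growth [DHT, BDG, GM]. Growth-fragmentation equations with particular classes of kernels have been treated by renewal and spectral methods [BW, FGM].

**The one-dimensional model.** In [MT], $E=(d_0,d_1)$ and $Au=-(gu)'-\varphi u$. Here $g>0$ is continuous, $0\le\varphi\in L^1_{\rm loc}$, and a primitive $G$ of $1/g$ satisfies $G(d_1)=\infty$. The substitution $x\mapsto G(x)$ reduces this to
$$E=(\alpha,\infty),\quad -\infty\le\alpha<\infty,\qquad g=1.$$
The decay case $g<0$ of [MT] reduces to it by reflection. With $Q'=\varphi$, [MT, §4] gives
$$S(t)^*k(x)=e^{Q(x)-Q(x+t)}k(x+t),\qquad R_\lambda v(x)=\int_\alpha^xe^{-\lambda(x-y)+Q(y)-Q(x)}v(y)\,dy.\tag{3}$$
The domain $D(A)$ consists of the $u\in W^{1,1}(E)$ with $\varphi u\in L^1$ and $u(\alpha+)=0$.

## 2. New results

An *average* of $K_\lambda$ is an operator $L=\sum_{n\ge1}a_nK_\lambda^n$ with $a_n\ge0$ and $\sum a_n=1$.

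**Theorem 1.** Fix $\lambda>0$. In the general setting, the following are equivalent.

(a) $T$ is stochastic.

(b) $Lv\le v$ for some average $L$ and some strictly positive $v\in L^1$.

(c) There are an average $L$ and finite measurable functions $v>0$, $W\ge0$, $f\ge0$ such that $v$ is integrable on each set $\{W\le r\}$ and
$$Lv\le v,\qquad L^*W\le W+f,\qquad \liminf_{r\to\infty}\frac1r\int_{\{W\le r\}}fv=0.$$

When these hold, one can take $L=K_\lambda$ and $f=0$ in (c).

The theorem of [MT] is the case $L=K_\lambda$, $W=f=0$. The case $f=0$ is a Lyapunov criterion of the familiar kind. Taking $f$ constant and using $K_\lambda\le K_0$ gives the following.

**Corollary 2.** Let $\lambda\ge0$ and $c\ge0$. Suppose that finite functions $v>0$ and $W\ge0$ satisfy
$$K_\lambda v\le v,\qquad K_\lambda^*W\le W+c,\qquad \int_{\{W\le r\}}v=o(r)\quad(r\to\infty).$$
Then $T$ is stochastic.

**Proposition 3 (sharpness).**

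(i) Corollary 2 is false with $O(r)$ in place of $o(r)$, even for the one-dimensional model.

(ii) Corollary 2 applies to a one-dimensional model for which the hypothesis of [MT, Theorem 3] fails for every $\lambda$, and $K_0$ is not mean ergodic.

(iii) No fixed sequence $(a_n)$ makes (b) necessary, even if $\lambda$ may vary.

The next result extends the Pichór–Rudnicki theorem by assuming partial integrality only of the resolvent.

**Theorem 4.** Let $T$ be any stochastic $C_0$-semigroup on $L^1(E,m)$, with generator $C$. Suppose that it has a unique invariant density $u_*$, that $u_*>0$, and that $R(1,C)$ is partially integral. Then exactly one of the following holds.

- $T(t)u\to u_*\int u$ for every $u\in L^1$.
- There are $\tau>0$ and a measurable $\theta:E\to\mathbb R/\tau\mathbb Z$, uniformly distributed under $u_*m$, such that
$$\|T(t)u-u_*F_u(\theta-t)\|\to0\qquad(u\in L^1).$$
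Here $F_u$ is the density, with respect to the uniform probability, of the image of $u\,m$ under $\theta$.

In one dimension this leads to a complete classification. It assumes neither honesty nor irreducibility, and no regularity of $P$.

**Theorem 5.** In the one-dimensional model, let $P$ be any stochastic operator.

(I) If $T$ has no invariant density, then it is *sweeping*: $\int_H|T(t)u|\to0$ for all $u\in L^1$ and all compact $H\subset E$.

(II) Otherwise the invariant density $u_*$ is unique, and $\{u_*>0\}$ is a half-line $J=(b,\infty)$ with $b\ge\alpha$. Put $e_\omega(x)=e^{i\omega x}$ and
$$\Omega=\{\omega\in\mathbb R:\ P^*e_\omega=e_\omega\text{ on }J\cap\{\varphi>0\}\}.$$
Either $\Omega=\{0\}$, or $\Omega=(2\pi/\tau)\mathbb Z$ for some $\tau>0$. For every $u\in L^1$ there is a function $F_u$, constant in the first case and $\tau$-periodic in the second, such that
$$\int_c^\infty|T(t)u(x)-u_*(x)F_u(x-t)|\,dx\to0\qquad(c\in E).$$
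If $u$ vanishes outside $J$, the convergence holds in $L^1(E)$. In that case $F_u=\int u$ or $F_u(s)=\tau\sum_{k\in\mathbb Z}u(s+k\tau)$, respectively.

(III) An invariant density satisfies $u_*=R_0v$, where $v=P(\varphi u_*)$ is finite and $K_0v=v$. Conversely, suppose $T$ is stochastic and a measurable $v\ge0$ satisfies $K_0v\le v$ and $0<\|R_0v\|<\infty$. Then $R_0v/\|R_0v\|$ is invariant.

In the original coordinate, $2\pi/\tau\in\Omega$ means that almost every jump $x\to y$ from $J$ satisfies $G(y)-G(x)\in\tau\mathbb Z$. So when $u_*>0$, as in [MT, Theorem 6], **asymptotic stability holds if and only if these increments do not lie in a lattice $\tau\mathbb Z$**. Part (III) extends the correspondence in [MT, BT] to non-integrable $v$.

**Sources of ideas.** Convex power series of Markov operators go back to Brunel [B]. Corollary 2 is in the spirit of volume-growth tests for diffusions; see [LST]. The compactness argument for Theorem 4 adapts [GG] to time averages. The proof of (I) uses the maximum-principle idea of Erdős, Feller and Pollard [EFP], and the lattice alternative parallels renewal theory.

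## 3. Proof of Theorem 1

Write $K=K_\lambda$ and fix a strictly positive $u\in L^1$.

**(a) ⇒ (b).** By (2), choose $1\le n_1<n_2<\cdots$ with $\|K^{n_k}u\|\le4^{-k}$. Put $L=\sum_{k\ge1}2^{-k}K^{n_k}$.

Expand $L^ju$ as a convex combination indexed by $(k_1,\dots,k_j)$. The terms with $\max_i k_i=k$ have total weight at most $(1-2^{-k})^j$, and each has norm at most $4^{-k}$. Hence
$$\sum_{j\ge1}\|L^ju\|\le\sum_{k\ge1}4^{-k}\sum_{j\ge1}(1-2^{-k})^j\le1.$$
Thus $v=\sum_{j\ge0}L^ju$ is integrable and strictly positive, and $Lv=v-u\le v$.

**(b) ⇒ (c).** Take $W=f=0$.

**(c) ⇒ (a).** We first find a *strictly* subinvariant function below $v$. By (1), $\kappa:=1-K^*1=\lambda R_\lambda^*1$. This function is strictly positive because $R_\lambda$ is injective. Since $L^*1\le1-\kappa$,
$$\int\kappa L^ju\le\|L^ju\|-\|L^{j+1}u\|.$$
So $p=\sum_{j\ge0}L^ju$ satisfies $\int\kappa p\le\|u\|$. In particular $p$ is finite, and $Lp=p-u<p$. Set
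$$w=\frac{vp}{v+p}=\inf_{s\in\mathbb Q\cap[0,1]}\big(s^2v+(1-s)^2p\big).$$
Then $0<w\le v$, and
$$Lw\le\inf_s\big(s^2v+(1-s)^2Lp\big)=\frac{v\,Lp}{v+Lp}<w.$$

Now put $\chi_r=(h-W/r)^+$, so that $0\le\chi_r\le1_{\{W\le r\}}$. Since $h\le\chi_r+W/r$ and $L^*h=h$, we have $h\le L^*\chi_r+(W+f)/r$. Therefore
$$\chi_r\le L^*\chi_r+\frac fr1_{\{W\le r\}}.$$
Integrate against $w$. Since $\int\chi_rw<\infty$, we may subtract to obtain
$$\int\chi_r\,(w-Lw)\le\frac1r\int_{\{W\le r\}}fv.$$
As $r\to\infty$, $\chi_r\uparrow h$. Thus $\int h(w-Lw)=0$, which forces $h=0$.

**The last assertion.** Assume (a), take $n_k$ as above, and put
$$v=\sum_{j\ge0}K^ju,\qquad W=\sum_{k\ge1}K^{*n_k}1.$$
The function $v$ is finite by the argument used for $p$, and $Kv\le v$. The function $W$ is finite because $\int Wu<\infty$, and $K^*W\le W$.

The terms of $W$ decrease. So for $k\ge2r$ we have $K^{*n_k}1\le1/2$ on $\{W\le r\}$, and
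$$\int_{\{W\le r\}}v\le2\int(1-K^{*n_k}1)v=2\sum_{j\ge0}\big(\|K^ju\|-\|K^{j+n_k}u\|\big)\le2n_k\|u\|.\qquad∎$$

## 4. Proof of Proposition 3

For (i) and (ii), take $E=(0,\infty)$, $g=1$ and $Pw(x)=\int_x^\infty w(y)\,dy/y$. Then $P^*k(x)=x^{-1}\int_0^xk$. Let $W(x)=|\log x|$.

In both examples $x\varphi(x)\ge1/2$, so $e^{Q(y)-Q(x)}\le(y/x)^{1/2}$ for $x\ge y$. For such $x$ we also have $P^*W(x)\le W(y)+1+\log(x/y)$. Integration by parts gives
$$K_0^*W(y)=\int_y^\infty\varphi(x)e^{Q(y)-Q(x)}P^*W(x)\,dx\le W(y)+1+\int_y^\infty e^{Q(y)-Q(x)}\frac{dx}x\le W(y)+3.$$

**(i)** Let $\varphi=3/x$ and $v=1/x$. Then $R_0v=1/3$, $K_0v=v$, and $\int_{\{W\le r\}}v=2r$.

Writing $\iota(x)=x$, formula (3) gives $R_0^*1=\iota/2$ and $K_0^*\iota=\frac34\iota$. By (1), for $u\ge0$,
$$\|R(1,C)u\|\le\frac12\sum_{n\ge0}\Big(\frac34\Big)^n\int xu=2\int xu.$$
This is less than $1$ for a density supported in $(0,1/4)$. So $T$ is not stochastic.

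**(ii)** Let $e^{Q(x)}=x\log(1/x)$ for $x\le e^{-2}$, and let $Q'=e^2/2$ for $x>e^{-2}$. Then $\varphi=Q'$ satisfies $x\varphi\ge1/2$. For $v=e^{-Q}$ we have
$$R_0v=xe^{-Q},\qquad K_0v=v,\qquad \int_{\{W\le r\}}v=\log r+O(1).$$
Thus Corollary 2 applies.

Suppose that $\lambda>0$, $0\ne z\in L^1_+$ and $Z:=K_\lambda z\le z$. Put $U=R_\lambda z$, so that $U(0+)=0$. The function $Z(x)=\int_x^\infty\varphi U\,dy/y$ is strictly positive, nonincreasing and integrable. Hence $xZ(x)\to0$ as $x\downarrow0$. Moreover,
$$(xZ)'=Z-\varphi U\le z-\varphi U=U'+\lambda U.$$
It follows that $xZ\le U+o(x)$ as $x\downarrow0$.

Put $\delta=Z(1)/2$. On some interval $(0,x_0]$ with $x_0\le1$ we then have
$$Z'=-\varphi U/x\le-\varphi(Z-\delta).$$
So $e^Q(Z-\delta)$ is nonincreasing on this interval and positive at $x_0$. Hence $Z\ge c/(x\log(1/x))$ near $0$ for some $c>0$, contradicting $Z\in L^1$.

Since $K_\lambda\le K_0$, the stochastic operator $K_0$ has no invariant density either. It is therefore not mean ergodic.

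**(iii)** Given $(a_n)$, define $r_n\ge0$ by $\sum r_nz^n=(1-\sum a_nz^n)^{-1}$. Then $M_n=r_0+\dots+r_n\to\infty$. Choose $0=s_0<s_1<\cdots$ with $s_n\to\infty$ and $s_n=o(\log M_n)$.

On $\ell^1(\mathbb N_0)$, with unit vectors $\delta_j$, take $Au=-\varphi u$, $\varphi(j)=1/(s_{j+1}-s_j)$ and $P\delta_j=\delta_{j+1}$. Then $K_\lambda^n\delta_j=(\varepsilon_{n+j}/\varepsilon_j)\delta_{n+j}$, where
$$e^{-\lambda s_n}\le\varepsilon_n:=\prod_{j<n}\Big(1+\frac\lambda{\varphi(j)}\Big)^{-1}\le\frac1{1+\lambda s_n}.$$
So $T$ is stochastic.

Suppose $v>0$ and $Lv\le v$. Since $(Lv)(0)=0$, we have $v\ge v(0)\delta_0+Lv$. Iteration gives $v(n)\ge v(0)r_n\varepsilon_n$. Thus $\|v\|\ge v(0)M_ne^{-\lambda s_n}\to\infty$, for every $\lambda>0$. ∎

## 5. Proof of Theorem 4

We use three standard facts. See [GG] and its references for the first two, and [EN, Theorem V.2.14] for the third.

1. Kernel operators form a band in the regular operators on $L^1$. The product of a positive kernel operator and a positive operator, in either order, is a kernel operator.
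2. Positive kernel operators map order intervals to relatively compact sets.
3. (Jacobs–de Leeuw–Glicksberg.) Suppose all orbits of a $C_0$-semigroup on a complex Banach space are relatively compact. Then the space is the direct sum of $\{w:T(t)w\to0\}$ and the closed span of the generator's eigenvectors with eigenvalues in $i\mathbb R$.

**Lemma 6.** Let $U\ge0$ be an operator on $L^1$, let $w\in L^1_+$, and let $|\zeta|=|\zeta'|=1$. Suppose $\int\overline{\zeta'}\,U(\zeta w)=\int Uw$. Then $U'(\zeta w')=\zeta'U'w'$ whenever $0\le U'\le U$ and $0\le w'\le w$.

*Proof.* We have $\operatorname{Re}\big(\overline{\zeta'}U'(\zeta w')\big)\le|U'(\zeta w')|\le U'w'$. The same holds for the pairs $(U-U',w')$ and $(U,w-w')$. The sum of the three inequalities integrates to an equality, so each is an equality. ∎

Replacing $m$ by $u_*m$, we may assume that $m$ is a probability and $T(t)1=1$. By conservation of mass, $w\le T(t)w$ implies $w=T(t)w$. In particular, the positive and negative parts of a real fixed function are fixed. By uniqueness of $u_*$, all fixed functions are constant.

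**Step 1: orbits are relatively compact.** For $U\ge0$, let $U^\perp$ be its component disjoint from the kernel operators. The map $U\mapsto U^\perp$ is linear and $0\le U^\perp\le U$. By fact 1, $(UU')^\perp\le U^\perp U'^\perp$.

For $0\le\psi\in L^1(0,\infty)$ put
$$V_\psi=\int_0^\infty\psi(s)T(s)\,ds,\qquad N_{t,\psi}=(T(t)V_\psi)^\perp.$$
Since $N_{t+s,\psi}\le N_{t,\psi}T(s)$, the functions $N_{t,\psi}1$ decrease to a limit $n$. Since also $N_{t+s,\psi}\le T(s)N_{t,\psi}$, we have $n\le T(s)n$. So $n$ is a constant $\gamma(\psi)\in[0,\int\psi]$.

The map $\gamma$ extends to a bounded linear functional on $L^1(0,\infty)$. It is invariant under right shifts, because shifting $\psi$ by $s$ replaces $V_\psi$ by $T(s)V_\psi$. Hence $\gamma(\psi)=\gamma_0\int\psi$ for a constant $\gamma_0$.

Take $\psi(s)=e^{-s}$. Then $V_\psi=R(1,C)$, so $\gamma_0\le\|R(1,C)^\perp1\|<1$. On the other hand,
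$$\gamma_0=\gamma(\psi*\psi)\le N_{t+s,\psi*\psi}1\le N_{t,\psi}N_{s,\psi}1.$$
Letting $s\to\infty$ and then $t\to\infty$ gives $\gamma_0\le\gamma_0^2$. Thus $\gamma_0=0$.

Now let $\psi\ge0$ be arbitrary and $0\le u\le1$. Then
$$T(t+s)V_\psi u=\big(T(t)V_\psi-N_{t,\psi}\big)T(s)u+N_{t,\psi}T(s)u.$$
As $s$ varies, the first term stays in a compact set by fact 2. The second has norm at most $\|N_{t,\psi}1\|$, which tends to $0$ as $t\to\infty$. Together with strong continuity on $[0,t]$, this shows that the orbit of $V_\psi u$ is totally bounded. Such vectors span a dense subspace, so all orbits are relatively compact.

**Step 2: the frequencies form a discrete group.** Let $\Gamma$ be the set of real $\omega$ for which some $\zeta\ne0$ satisfies $T(t)\zeta=e^{-i\omega t}\zeta$ for all $t$. Then $|\zeta|\le T(t)|\zeta|$, so we may normalise $|\zeta|=1$. Lemma 6, linearity and density give
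$$T(t)(\zeta w)=e^{-i\omega t}\zeta\,T(t)w\qquad(w\in L^1).\tag{4}$$
So products and conjugates of normalised eigenfunctions are eigenfunctions, and $\Gamma$ is a group. Eigenfunctions with the same frequency are proportional, since their quotient is fixed. Those with different frequencies are orthogonal, since $T$ preserves integrals.

Suppose that distinct $\omega_n\in\Gamma$ tend to $0$. Their normalised eigenfunctions $\zeta_n$ are orthonormal, so they tend weakly to $0$. By fact 2, their images under any positive kernel operator tend to $0$ in norm. Hence
$$|1+i\omega_n|^{-1}=\|R(1,C)\zeta_n\|\le o(1)+\|R(1,C)^\perp1\|,$$
a contradiction. Thus $\Gamma=\{0\}$ or $\Gamma=(2\pi/\tau)\mathbb Z$.

**Step 3: the limit.** If $\Gamma=\{0\}$, fact 3 gives the first alternative.

Otherwise write a normalised eigenfunction for $2\pi/\tau$ as $\zeta=e^{2\pi i\theta/\tau}$. Since $\int\zeta^k=0$ for $k\ne0$, the map $\theta$ is uniformly distributed. The closed span of the eigenfunctions consists of the functions $F(\theta)$ with $F\in L^1(\mathbb R/\tau\mathbb Z)$, and $T(t)F(\theta)=F(\theta-t)$.

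By fact 3, $u=F(\theta)+w$ with $T(t)w\to0$. By (4), $|\int\zeta^kw|\le\|T(t)w\|\to0$ for every $k$. So $F$ and $F_u$ have the same Fourier coefficients, and $F=F_u$. ∎

*Remark.* This contains the theorem of [PR1]. Suppose $0\ne U\le T(t_0)$ is a positive kernel operator. Then $R(1,C)\ge e^{-t_0}R(1,C)U$ is partially integral. Rotation is impossible, since Lemma 6 would give $\|U\zeta^k\|=\|U1\|>0$ for all $k$, contradicting fact 2.

## 6. Proof of Theorem 5

### 6.1 Two consequences of $T\ge S$

**Monotonicity.** Suppose $\rho:E\to[0,\infty]$ satisfies $T(t)\rho\le e^{\lambda t}\rho$ for all $t$. Then
$$e^{\lambda x+Q(x)}\rho(x)\ \text{ has a nondecreasing version.}\tag{5}$$
Indeed, let $k$ be the arctangent of this function. By (3), for each $t>0$ we have $k(x)\le k(x+t)$ almost everywhere. So the distributional derivative of $k$ is nonnegative.

Call a set $D$ of positive measure *absorbing* if $T$ leaves $L^1(D)$ invariant. Then $S$ does too, and the same argument with $k=1_D$ shows that $D$ is a right half-line.

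**Absorption.** Let $J=(b,\infty)$ be absorbing and let $u\ge0$. Put $w_t=1_{E\setminus J}T(t)u$ and $\mu(t)=\|w_t\|$. Since $\mu(t+s)=\int_{E\setminus J}T(s)w_t$,
$$0\le\int_JT(s)w_t\le\mu(t)-\mu(t+s).$$
So $\mu$ is nonincreasing, $\delta(t):=\mu(t)-\mu(\infty)\to0$, and
$$\sup_{s\ge0}\|1_JT(t+s)u-T(s)(1_JT(t)u)\|\le\delta(t).\tag{6}$$
For $\alpha<c<b$, formula (3) also gives
$$e^{Q(c)-Q(2b-c)}\int_c^bT(t)u\le\int_JS(b-c)w_t\le\delta(t).\tag{7}$$

### 6.2 Part (II)

By (5), every invariant density is positive exactly on a right half-line. If there were two, the positive and negative parts of their difference would be nonzero fixed functions with disjoint supports. This is impossible, so $u_*$ is unique.

Its support $J$ is absorbing. The restriction of $T$ to $L^1(J)$ is stochastic, because $\int(1-T(t)^*1)u_*=0$. Also $R(1,C)\ge R_1$, which is a kernel operator by (3). So Theorem 4 applies on $J$. We show that $\Gamma=\Omega$.

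Let $\omega\in\Gamma$, with eigenfunction $\zeta u_*$ and $|\zeta|=1$. Lemma 6 with $U'=S(t)$ gives $\zeta(x-t)=e^{-i\omega t}\zeta(x)$ for almost every $x>b+t$. So we may take $\zeta=e_\omega$. For $w\in D(A)$ we have $e_\omega w\in D(A)$ and
$$A(e_\omega w)=e_\omega(Aw-i\omega w).\tag{8}$$
Differentiate (4) at $t=0$ for $w\in C_c^1(J)$ and subtract (8). This gives $P(e_\omega\varphi w)=e_\omega P(\varphi w)$. Integrating, $\int(e_\omega-P^*e_\omega)\varphi w=0$ for all such $w$. Hence $\omega\in\Omega$.

Conversely, let $\omega\in\Omega$. Put $w_N=R_1\sum_{n<N}K_1^nu_*\in D(A)$. By (1) and (2),
$$0\le w_N\uparrow u_*,\qquad (1-C)w_N=u_*-K_1^Nu_*\to u_*.$$
So $Cw_N\to0$. By the definition of $\Omega$,
$$\int\overline{e_\omega}\,P(e_\omega\varphi w_N)=\int\varphi w_N=\int P(\varphi w_N).$$
Lemma 6 gives $P(e_\omega\varphi w_N)=e_\omega P(\varphi w_N)$. With (8), this yields $C(e_\omega w_N)=e_\omega(Cw_N-i\omega w_N)$. Since $C$ is closed, $C(e_\omega u_*)=-i\omega e_\omega u_*$. So $\omega\in\Gamma$.

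In the periodic case we may therefore take $\theta(x)=x\bmod\tau$. This proves (II) for $u\in L^1(J)$.

For general $u\ge0$, apply this result to $1_JT(t)u$. By (6), there are constant, respectively $\tau$-periodic, functions $F^{(t)}$ with
$$\limsup_{s\to\infty}\|1_JT(s)u-u_*F^{(t)}(\cdot-s)\|\le\delta(t).$$
For such a function $F$, the norm $\|u_*F(\cdot-s)\|$ equals the mean of $|F|$, whatever $s$ is. So $F^{(t)}$ is Cauchy in this norm as $t\to\infty$. Its limit $F_u$ gives the required convergence on $J$, and (7) handles $(c,b)$. Linearity completes the proof.

### 6.3 Part (I)

If there are absorbing half-lines $(b,\infty)$ with $b$ arbitrarily large, then (7) gives sweeping. Otherwise their intersection is the smallest absorbing half-line $J$.

It suffices to prove that $T|_{L^1(J)}$ is sweeping from compact subsets of $J$. Indeed, (6) then extends this to all initial data. The bound
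$$\int_HT(t)u\le c_{H,s}\int_{H+s}T(t+s)u\qquad(u\ge0),$$
which follows from (3), extends it to all compact $H\subset E$.

We may thus assume that $E$ is the only absorbing set. From now on we use only that $T\ge S$ is a positive contraction $C_0$-semigroup. Write $\langle k,w\rangle=\int kw$. Suppose that
$$\limsup_{t\to\infty}\langle f,T(t)u\rangle>0$$
for some density $u$ and some $f\in C_c(E)$ with $0\le f\le1$. We construct an invariant density.

**Step 1: $T$ is stochastic, and any $k\in L^\infty_+$ with $T(s)^*k\le k$ for all $s$ is constant.**

Put $\rho=\int_0^\infty T(t)u\,dt$, so that $T(s)\rho\le\rho$. The function $t\mapsto\langle f,T(t)u\rangle$ is uniformly continuous, so $\langle f,\rho\rangle=\infty$. By (5), the set $\{\rho=\infty\}$ has positive measure. It is absorbing, since any $w\in L^1_+$ supported there satisfies $nT(s)w\le\rho$ for all $n$. Hence $\rho=\infty$ almost everywhere.

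For $k$ as above and every $N$, telescoping gives
$$\int_0^N\langle k-T(s)^*k,T(t)u\rangle\,dt\le s\|k\|_\infty.$$
So $T(s)^*k=k$. This applies also to $1$ and to $k\wedge c$ for constants $c\ge0$. Hence $T$ is stochastic and $(k-c)^+$ is fixed by each $T(s)^*$. The zero set of $(k-c)^+$ is then null or absorbing. As this holds for every $c$, the function $k$ is constant.

**Step 2: a limit of the dual evolution.**

Let $V=\eta^{-1}\int_0^\eta T(s)\,ds$ and $f_t=(T(t)V)^*f$. Choose $\eta>0$ so small that $\limsup_t\langle f_t,u\rangle>0$. We have $0\le f_t\le1$ and $\|f_{t+s}-f_t\|_\infty\le2s/\eta$. Also
$$0\le(T(s)-S(s))^*f_t\le1-S(s)^*1.$$
By (3), this gives $|f_{t+s}(x)-f_t(x+s)|\le1-e^{Q(x)-Q(x+s)}$. Therefore
$$|f_t(x+s)-f_t(x)|\le2s/\eta+Q(x+s)-Q(x).$$
By mollification, each $f_t$ has a continuous version, for which these estimates hold everywhere. So $(t,x)\mapsto f_t(x)$ is uniformly continuous on $[0,\infty)\times H$ for every compact $H\subset E$.

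Put $\ell_N=\sup_{t\ge N}f_t$ and $\ell=\lim_N\ell_N$. The supremum can be taken over rational $t$, so $T(s)^*\ell_N\ge\ell_{N+s}$. Hence $T(s)^*\ell\ge\ell$. Step 1 applied to $1-\ell$ shows that $\ell$ is constant. It is positive, since otherwise $\langle f_t,u\rangle\to0$ by dominated convergence.

Fix $x_0\in E$ and choose $t_n\to\infty$ with $f_{t_n}(x_0)\to\ell$. By Arzelà–Ascoli, along a subsequence,
$$\ell-f_{t_n-t}(x)\to D_t(x)$$
locally uniformly on $[0,\infty)\times E$. The limit inherits the continuity estimates, and
$$0\le D_t\le\ell,\qquad D_0(x_0)=0,\qquad D_t=T(s)^*D_{t+s}.\tag{9}$$

**Step 3: the zeros of $t\mapsto D_t(x_0)$ have bounded gaps.**

For $0<\varepsilon<1/2$ put $u_\varepsilon=\varepsilon^{-1}1_{(x_0,x_0+\varepsilon)}$. By (3),
$$\int_0^1T(s)u_\varepsilon\,ds\ge w:=e^{Q(x_0)-Q(x_0+1)}1_{(x_0+1/2,\,x_0+1)}.$$
The essential union of the supports of the functions $T(r)w$, $r\ge0$, is absorbing, hence equal to $E$. So there are $r\ge0$ and a compact $H\subset E$, lying strictly to the left of $x_0$, with $\beta:=\int_HT(r)w>0$. By (9),
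$$\langle D_t,u_\varepsilon\rangle=\int_0^1\langle D_{t+r+s},T(r+s)u_\varepsilon\rangle\,ds\ge\beta\min_{0\le s\le1,\ y\in H}D_{t+r+s}(y).$$

Suppose $D_t(x_0)=0$. Letting $\varepsilon\downarrow0$ gives $s\in[0,1]$ and $y\in H$ with $D_{t+r+s}(y)=0$. By (9) and $T\ge S$,
$$0=D_{t+r+s}(y)\ge e^{Q(y)-Q(x_0)}D_{t+r+s+x_0-y}(x_0).$$
Starting from $t=0$, we obtain an infinite sequence of zeros whose gaps lie in a fixed compact subset of $(0,\infty)$.

**Step 4: an invariant density.**

By uniform continuity, there is a fixed small $\varepsilon$ such that $D\le\ell/2$ on $[t,t+\varepsilon]\times[x_0,x_0+\varepsilon]$ for each of these zeros $t$. Hence, for some $c>0$ and all large $N$,
$$\frac1N\int_0^N\langle\ell-D_t,u_\varepsilon\rangle\,dt\ge2c.$$
For each such $N$, choose $n$ so large that the density
$$z_N=\frac1N\int_{t_n-N}^{t_n}T(t)Vu_\varepsilon\,dt$$
satisfies $\langle f,z_N\rangle\ge c$. Clearly $\|T(s)z_N-z_N\|\le2s/N$. So the densities $y_N=R(1,C)z_N$ satisfy
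$$\|y_N-z_N\|\le2/N,\qquad \|T(s)y_N-y_N\|\le2s/N,\qquad T(s)y_N\le e^sy_N.$$

By (5), the functions $e^{x+Q(x)}y_N(x)$ are nondecreasing. Since $\|y_N\|=1$, they are locally bounded, uniformly in $N$. Helly's theorem gives a subsequence with $y_N\to y$ in $L^1_{\rm loc}$, where $y\in L^1_+$ and $\langle f,y\rangle\ge c$.

For compact $H'\subset E$, pass to the limit in $T(s)(1_{H'}y_N)\le T(s)y_N$ to get $T(s)(1_{H'}y)\le y$. Hence $T(s)y\le y$. Since $T$ is stochastic, $y/\|y\|$ is an invariant density. This proves (I).

### 6.4 Part (III)

Let $u_*$ be invariant and put $z=\lambda\sum_{n\ge0}K_\lambda^nu_*$. This is finite by the argument for $p$ in §3, and $u_*=R_\lambda z$ by (1). So $v=P(\varphi u_*)=K_\lambda z=z-\lambda u_*$ is finite, and
$$u_*=R_\lambda v+\lambda R_\lambda u_*\qquad(\lambda>0).$$
By (3), $R_\lambda u_*\le1$ pointwise. Letting $\lambda\downarrow0$ gives $u_*=R_0v$, and hence $K_0v=v$.

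Conversely, put $u=R_0v$ and $z=v+u$. By (3), $R_0=R_1+R_1R_0$. So $u=R_1z$ and $K_1z=K_0v\le v$. Thus $z\ge u+K_1z$, and iteration gives $z\ge\sum_nK_1^nu$. By (1), $u\ge R(1,C)u$. Both sides have the same finite integral, so they are equal and $Cu=0$. ∎

## 7. Two applications

**A stationary state with infinite mean jump rate.** In the example of Proposition 3(ii), $R_0v=xe^{-Q}$ is integrable and strictly positive. The jump law is continuous, so $\Omega=\{0\}$. By Theorem 5, $T$ is asymptotically stable with $u_*\propto xe^{-Q}$. Here $\int\varphi u_*=\infty$ and $K_0$ has no invariant density, so neither direction of [MT, Theorem 6] applies.

**Stability without partial integrality.** On $(0,\infty)$, in the original coordinate, take $g(x)=\varphi(x)=x$. Let a jump multiply $x$ by $\vartheta$, which equals $1/3$ or $2/3$ with equal probability. Then $K_0$ is the transition operator of $X\mapsto\vartheta(X+\xi)$, with $\xi$ an independent standard exponential variable.

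With independent copies $\vartheta_n,\xi_n$, the variable $X=\sum_{n\ge1}\vartheta_1\cdots\vartheta_n\xi_n$ has mean $1$, and its density $v$ satisfies $K_0v=v$. It takes arbitrarily small values with positive probability, so $R_0v>0$ and $v=P(\varphi R_0v)>0$. Hence $T$ is stochastic. Since $X\ge\xi_1/3$,
$$\|R_0v\|=\mathbb E\log(1+\xi/X)<\infty.$$
Here $G(x)=\log x$, and $\log2/\log3$ is irrational, so $\Omega=\{0\}$. By Theorem 5, $T$ is asymptotically stable.

However, at time $t$ the process started from $x$ lies in the countable set $\{xe^t2^j3^{-k}\}$. So no $T(t)$ is partially integral, and the stability theorems of [MT, BT, PR1, GG] do not apply.

## References

- [ALM] L. Arlotti, B. Lods, M. Mokhtar-Kharroubi, On perturbed substochastic semigroups in abstract state spaces, *Z. Anal. Anwend.* 30 (2011), 457–495.
- [B] A. Brunel, New conditions for existence of invariant measures in ergodic theory, Lecture Notes in Math. 160, Springer, 1970.
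- [BDG] É. Bernard, M. Doumic, P. Gabriel, Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts, arXiv:1609.03846.
- [BT] W. Biedrzycka, M. Tyran-Kamińska, Existence of invariant densities for semiflows with jumps, *J. Math. Anal. Appl.* 435 (2016); arXiv:1510.03633.
- [BW] J. Bertoin, A. R. Watson, A probabilistic approach to spectral analysis of growth-fragmentation equations, *J. Funct. Anal.* 274 (2018).
- [DHT] O. Diekmann, H. Heijmans, H. Thieme, On the stability of the cell size distribution, *J. Math. Biol.* 19 (1984).
- [EFP] P. Erdős, W. Feller, H. Pollard, A property of power series with positive coefficients, *Bull. Amer. Math. Soc.* 55 (1949).
- [EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
- [FGM] C. Fonte Sanchez, P. Gabriel, S. Mischler, On the Krein–Rutman theorem and beyond, arXiv:2305.06652.
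- [GG] M. Gerlach, J. Glück, On a convergence theorem for semigroups of positive integral operators, arXiv:1706.01146; Convergence of positive operator semigroups, arXiv:1705.01587.
- [GM] P. Gabriel, H. Martin, Periodic asymptotic dynamics of the measure solutions to an equal mitosis equation, arXiv:1909.08276.
- [LST] H. Lee, W. Stannat, G. Trutnau, Analytic theory of Itô-stochastic differential equations with non-smooth coefficients, arXiv:2012.14410.
- [MT] M. C. Mackey, M. Tyran-Kamińska, Dynamics and density evolution in piecewise deterministic growth processes, *Ann. Polon. Math.* 94 (2008); arXiv:0804.2267.
- [MV] M. Mokhtar-Kharroubi, J. Voigt, On honesty of perturbed substochastic $C_0$-semigroups in $L^1$-spaces, *J. Operator Theory* 64 (2010), 131–147.
- [PR1] K. Pichór, R. Rudnicki, Continuous Markov semigroups and stability of transport equations, *J. Math. Anal. Appl.* 249 (2000).
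- [PR2] K. Pichór, R. Rudnicki, Asymptotic decomposition of substochastic operators and semigroups, *J. Math. Anal. Appl.* 436 (2016).
- [S] F. M. Spieksma, Countable state Markov processes: non-explosiveness and moment function, *Probab. Engrg. Inform. Sci.* 29 (2015).
- [T] M. Tyran-Kamińska, Substochastic semigroups and densities of piecewise deterministic Markov processes, *J. Math. Anal. Appl.* 357 (2009); arXiv:0804.4889.
- [W] C. P. Wong, New approaches to honesty theory and applications in quantum dynamical semigroups, *J. Operator Theory* 75 (2016), 443–474.
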